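\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Szeg\H o projection on a model worm domain]{A short proof of the regularity of the\\ Szeg\H o projection on a model worm domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monguzzi and Peloso proved that the Szeg\H o projection of the model worm domain $D'_\beta$, taken with respect to surface measure on the whole boundary, is bounded on $W^{s,p}$ for $1<p<\infty$ and $s\ge0$. We give a short proof whose $L^p$ estimate rests only on M.~Riesz's theorem and Hilbert's inequality. A monotonicity property of the Laplace transform of the boundary measure replaces the Marcinkiewicz multiplier theorem, the transference argument and all the estimates of second derivatives in the original proof.
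\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Fix $\beta>\pi/2$, write $a_1=\pi/2$ and $a_2=\beta-\pi/2$, and let
\[
D'_\beta=\Big\{(z_1,z_2)\in\bbC^2:\ \big|\Im z_1-\log|z_2|^2\big|<a_1,\ \ \big|\log|z_2|^2\big|<a_2\Big\}.
\]
This unbounded Lipschitz domain is a model for the worm domain of Diederich and Forn\ae ss \cite{DF}. Barrett \cite{Ba} used it to show that the Bergman projection of the worm does not preserve Sobolev spaces of high order.

For $0<\eps<\min(a_1,a_2)$, define $D'_{\beta,\eps}$ in the same way with $a_k-\eps$ in place of $a_k$, and let $d\sigma_\eps$ be surface measure on its boundary. The Hardy space $H^2(D'_\beta)$ consists of the holomorphic functions $F$ on $D'_\beta$ for which
\[
\|F\|_{H^2}^2=\sup_\eps\int_{bD'_{\beta,\eps}}|F|^2\,d\sigma_\eps<\infty .
\]
Taking boundary values embeds it isometrically in $L^2(bD'_\beta,d\sigma)$; see Proposition~\ref{PW}. The Szeg\H o projection $P$ is the orthogonal projection onto the image, and the Szeg\H o kernel $K$ is the reproducing kernel of $H^2(D'_\beta)$.

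Up to a null set, $bD'_\beta$ is the union of four smooth faces. As in \cite{MP}, the space $W^{s,p}(bD'_\beta)$ is the direct sum of the Sobolev spaces of the faces. Spaces of fractional order are obtained from those of integer order by interpolation, and either the complex or the real method may be used. For $s\le1$ one may instead use the Sobolev spaces of the Lipschitz manifold $bD'_\beta$, and our proof covers these too.

We prove the two main theorems of Monguzzi and Peloso \cite{MP}.

\begin{theorem}\label{kernel}
For $z,w\in D'_\beta$,
\[
K(z,w)=\frac1{4\pi^2}\sum_{j\in\bbZ}z_2^j\,\ov w_2^{\,j}\int_\bbR\frac{e^{i(z_1-\ov w_1)\xi}}{\nu(\xi,j)}\,d\xi ,
\]
where
\[
\nu(\xi,j)=\cosh(\pi\xi)\int_{-a_2}^{a_2}e^{-(2\xi-j-1)t}\sqrt{1+4e^{-t}}\,dt
+2\cosh\big(a_2(2\xi-j-\tfrac12)\big)\frac{\sinh(\pi\xi)}{\xi}.
\]
Convergence is locally uniform in $(z,w)$, and for fixed $w$ it also holds in the norm of $H^2(D'_\beta)$.
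\end{theorem}

The arXiv version of \cite{MP} has the constant $1/(2\pi)$ in place of $1/(4\pi^2)$. That constant belongs to the measure $d\sigma/(2\pi)$, which gives the same projection.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $s\ge0$. There is a constant $C$ such that
\[
\|Pf\|_{W^{s,p}(bD'_\beta)}\le C\|f\|_{W^{s,p}(bD'_\beta)}
\qquad\text{for all } f\in W^{s,p}(bD'_\beta)\cap L^2(bD'_\beta).
\]
By density, $P$ has a unique bounded extension to $W^{s,p}(bD'_\beta)$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{MP}, which is also the one described in the survey \cite{MPsurvey}. It splits $P$ into sixteen operators, one for each pair of faces, and transfers their symbols from $\bbR\times\bbZ$ to $\bbR^2$. It then verifies the hypotheses of the two-dimensional Marcinkiewicz theorem by computing derivatives up to order two of explicit hyperbolic expressions, and concludes with Schur's test. Related results concern the Bergman projection of $D'_\beta$ \cite{KP} and the Szeg\H o projections on the distinguished boundaries of model worm domains \cite{Mo,MPsharp}.

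We split the frequencies instead of the boundary. In suitable coordinates $D'_\beta$ lies over a rectangle, and each quadrant of frequencies corresponds to a vertex. With that vertex as origin, the denominator of the symbol is the Laplace transform $N(r,t)$ of a positive measure on the first quadrant. In the identity
\[
\p_r(1/N)=(-\p_rN)\cdot N^{-2},
\]
both factors on the right are monotone in $t$, and their sizes $O((1+r)^{-2})$ and $O((1+r)^2)$ cancel. Bounded monotone functions are Fourier multipliers, so one integration in $r$ gives the required estimate. The explicit formula for $\nu$ plays no part in this argument.

The remaining ingredients are known. Expansion in $z_2$ followed by the Fourier transform in $\operatorname{Re}z_1$ goes back to Kiselman \cite{Ki} and Barrett \cite{Ba}. Section~\ref{hardy} is a version of the usual Paley--Wiener theory on tubes, for which see \cite{Ge,DHQ}. The frequency variables $\xi$ and $\xi-j/2$ occur in \cite{Mo}. From \cite{MP} we keep two ideas: to bound multiplier norms by a kernel of Hilbert type, and to trade all derivatives for derivatives in $\operatorname{Re}z_1$ and $\arg z_2$. Lemma~\ref{monotone} is a case of Stechkin's theorem, with its classical proof; see \cite{EG}. The new step is the decomposition into quadrants together with Lemma~\ref{key}.

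Section~\ref{hardy} contains the $L^2$ theory and the proof of Theorem~\ref{kernel}. Section~\ref{Lp} derives the $L^p$ estimate from two lemmas. In Section~\ref{proofs} we deduce Theorem~\ref{main} and prove the lemmas.

\section{The Hardy space and the Szeg\H o kernel}\label{hardy}

\subsection{Coordinates}
Let $G=\bbR\times\bbT$, where $\bbT=\bbR/2\pi\bbZ$, and write
\[
z_1=x+i(y_1+y_2),\qquad z_2=e^{y_2/2+i\theta},\qquad (x,\theta)\in G,\quad y\in\bbR^2 .
\]
Then $D'_\beta=G\times R$ with $R=(-a_1,a_1)\times(-a_2,a_2)$. Likewise $bD'_{\beta,\eps}=G\times\Gamma_\eps$, where $\Gamma_\eps$ is the boundary of the rectangle $|y_k|<a_k-\eps$, $k=1,2$. We allow $\eps=0$ and then omit the subscript.

The coordinate vectors along each face are mutually orthogonal. Multiplying their lengths gives $d\sigma_\eps=dx\,d\theta\,d\mu_\eps(y)$, where
\[
d\mu_\eps=
\begin{cases}
\frac12e^{y_2}\sqrt{1+4e^{-y_2}}\,dy_2&\text{on the sides }|y_1|=a_1-\eps,\\[2pt]
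e^{y_2/2}\,dy_1&\text{on the sides }|y_2|=a_2-\eps .
\end{cases}
\]
In particular, $\mu_\eps$ is comparable to arc length, uniformly in $\eps$.

We label the frequency $(\xi,j)\in\bbR\times\bbZ$ by $\lambda=(\lambda_1,\lambda_2)=(\xi,\xi-j/2)$, so that
\[
e_\lambda(z):=e^{i\xi z_1}z_2^j=e^{i(\xi x+j\theta)}e^{-\lambda\cdot y}.
\]
A hat denotes the Fourier transform on $G$,
\[
\widehat f(\lambda,y)=\int_Gf(x,\theta,y)\,e^{-i(\xi x+j\theta)}\,dx\,d\theta ,
\]
and $\int d\lambda$ stands for $(4\pi^2)^{-1}\sum_j\int_\bbR d\xi$. With this normalization Plancherel's formula has constant one. Set
\[
\nu_\eps(\lambda)=\int_{\Gamma_\eps}e^{-2\lambda\cdot y}\,d\mu_\eps(y).
\]
Adding the contributions of opposite sides, and writing $A_k=a_k-\eps$, we get
\[
\nu_\eps=\cosh(2A_1\xi)\int_{-A_2}^{A_2}e^{-(2\xi-j-1)t}\sqrt{1+4e^{-t}}\,dt
+2\cosh\big(A_2(2\xi-j-\tfrac12)\big)\frac{\sinh(2A_1\xi)}{\xi}.
\]
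Thus $\nu=\nu_0$ is the function in Theorem~\ref{kernel}, and $\nu_\eps\uparrow\nu$ as $\eps\downarrow0$.

Let $\delta>0$ be small. Integrating only over the part of $\Gamma$ within distance $\delta$ of a vertex that maximizes $-\lambda\cdot y$, we find $\nu(\lambda)\ge c_\delta\exp\big(2\sum_k(a_k-\delta)|\lambda_k|\big)$. Hence
\begin{equation}\label{decay}
\frac{|e_\lambda(z)|^2}{\nu(\lambda)}\le C_\delta\,e^{-2\delta(|\lambda_1|+|\lambda_2|)}
\qquad\text{for } z\in D'_{\beta,2\delta}.
\end{equation}

\subsection{A Paley--Wiener theorem}
We take boundary values in the $L^2$ sense: the boundary value of $F$ is the limit in $L^2(G\times\Gamma)$ of $F(x,\theta,y^\eps)$ as $\eps\to0$, where $y^\eps_k=(1-\eps/a_k)y_k$. Note that $y\mapsto y^\eps$ maps $\Gamma$ onto $\Gamma_\eps$.

\begin{prop}\label{PW}
The map $c\mapsto F_c=\int c(\lambda)\,e_\lambda\,d\lambda$ is unitary from $L^2(\nu\,d\lambda)$ onto $H^2(D'_\beta)$. The function $F_c$ has a boundary value $f$, given by
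\[
\widehat f(\lambda,y)=c(\lambda)e^{-\lambda\cdot y},\qquad y\in\Gamma,
\]
and $\|f\|_{L^2(d\sigma)}=\|F_c\|_{H^2}$.
\end{prop}

\begin{proof}
By \eqref{decay} and the Cauchy--Schwarz inequality, the integral defining $F_c$ converges absolutely and locally uniformly. So $F=F_c$ is holomorphic and $\widehat F=c(\lambda)e^{-\lambda\cdot y}$. Plancherel's formula gives
\begin{equation}\label{planch}
\int_{bD'_{\beta,\eps}}|F|^2\,d\sigma_\eps=\int|c|^2\,\nu_\eps\,d\lambda ,
\end{equation}
and the map is isometric by monotone convergence.

Conversely, let $F\in H^2(D'_\beta)$. Integrating the defining bound in $\eps$ shows that $F\in L^2(G\times R)$. The Cauchy--Riemann equations read
\[
\p_{y_1}F=i\p_xF,\qquad \p_{y_2}F=\big(i\p_x-\tfrac i2\p_\theta\big)F .
\]
So $\p_{y_k}\widehat F=-\lambda_k\widehat F$ in the sense of distributions, and $\widehat F=c(\lambda)e^{-\lambda\cdot y}$ almost everywhere for some measurable $c$. Then \eqref{planch} holds for almost every $\eps$. Hence $c\in L^2(\nu\,d\lambda)$ and $F=F_c$.

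Finally, $e^{-2\lambda\cdot y^\eps}\le\sum_{\pm,\pm}e^{\pm2\lambda_1y_1\pm2\lambda_2y_2}$ for all $\eps\ge0$. The $\mu$-integral of this sum is at most $C\nu(\lambda)$, because $\Gamma$ is symmetric in both axes. By dominated convergence, $c(\lambda)e^{-\lambda\cdot y^\eps}\to c(\lambda)e^{-\lambda\cdot y}$ in $L^2(d\lambda\,d\mu)$. The limit has squared norm $\int|c|^2\nu\,d\lambda$.
\end{proof}

It follows that, for each fixed $\lambda$, the operator $P$ projects $\widehat f(\lambda,\cdot)$ onto the line in $L^2(\Gamma,\mu)$ spanned by $e^{-\lambda\cdot y}$. In other words, we have the following formula.

\begin{cor}\label{formula}
If $f\in L^2(bD'_\beta)$, then $Pf$ is the boundary value of $F_c$, where
\[
c(\lambda)=\frac1{\nu(\lambda)}\int_\Gamma e^{-\lambda\cdot y'}\,\widehat f(\lambda,y')\,d\mu(y').
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{kernel}]
By \eqref{decay}, $c_w(\lambda)=\ov{e_\lambda(w)}/\nu(\lambda)$ belongs to $L^2(\nu\,d\lambda)$, and $F_c(w)=\langle c,c_w\rangle_{L^2(\nu\,d\lambda)}$ for every $c$. Therefore $K(\cdot,w)=F_{c_w}$, which is the stated formula. The series converges in $H^2$ because the truncations of $c_w$ in $j$ converge in $L^2(\nu\,d\lambda)$. It converges locally uniformly by \eqref{decay}.
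\end{proof}

\section{$L^p$-boundedness of the Szeg\H o projection}\label{Lp}

Fix $1<p<\infty$ and let $p'$ be the conjugate exponent. In this section and the next, constants depend only on $p$, $\beta$ and the order of the Sobolev space. We use two classical results.
\begin{itemize}
\item \emph{M.~Riesz's theorem} \cite{Ri}: the indicator function of $[0,\infty)$ is a Fourier multiplier of $L^p(\bbR)$.
\item \emph{Hilbert's inequality} \cite[Theorem 316]{HLP}: for measurable $\phi,\psi\ge0$ on $(0,\infty)$,
\[
\int_0^\infty\!\!\int_0^\infty\frac{\phi(r)\psi(t)}{r+t}\,dr\,dt\le\frac{\pi}{\sin(\pi/p)}\|\phi\|_p\|\psi\|_{p'} .
\]
\end{itemize}

For a bounded function $m(\lambda)$, let $\|m\|_M$ be its norm as a Fourier multiplier of $L^p(G)$. Equivalently, $\|m\|_M$ is the best constant in
\[
\Big|\int m\,\widehat\phi\;\ov{\widehat\psi}\,d\lambda\Big|\le\|m\|_M\|\phi\|_p\|\psi\|_{p'},
\qquad \phi\in L^2\cap L^p(G),\quad\psi\in L^2\cap L^{p'}(G).
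\]
This norm is submultiplicative. By Fubini's theorem, $\|\int m_r\,dr\|_M\le\int\|m_r\|_M\,dr$ whenever $\int\sup|m_r|\,dr<\infty$. We write $\chi_r$ for the indicator function of $[r,\infty)$.

\begin{thm}\label{Lpthm}
For all $f\in L^2\cap L^p(bD'_\beta)$ we have $\|Pf\|_p\le C\|f\|_p$.
\end{thm}

\begin{proof}
Let $g\in L^2\cap L^{p'}(bD'_\beta)$. By Corollary~\ref{formula},
\begin{equation}\label{form}
\langle Pf,g\rangle=\int_\Gamma\int_\Gamma\int\frac{e^{-\lambda\cdot(y+y')}}{\nu(\lambda)}\,
\widehat f(\lambda,y')\,\ov{\widehat g(\lambda,y)}\,d\lambda\,d\mu(y')\,d\mu(y).
\end{equation}
The integral converges absolutely, by the Cauchy--Schwarz inequality in $y$ and $y'$ and then in $\lambda$. The sets $\{\lambda_k=0\}$ have $d\lambda$-measure zero. So it suffices to estimate the contribution of one quadrant $\{\tau_1\lambda_1\ge0,\ \tau_2\lambda_2\ge0\}$, with $\tau_1,\tau_2\in\{\pm1\}$ fixed.

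We move the corresponding vertex of $R$ to the origin by setting
\[
\eta_k=\tau_k\lambda_k,\qquad u_k=a_k+\tau_ky_k,\qquad u'_k=a_k+\tau_ky'_k .
\]
As $y$ runs over $\Gamma$, the point $u$ runs over the boundary of $[0,2a_1]\times[0,2a_2]$. Define
\[
N(r,t)=\int_\Gamma e^{-2ru_1-2tu_2}\,d\mu(y),\qquad r,t\ge0 .
\]
Since $\lambda\cdot y=\eta\cdot u-a_1\eta_1-a_2\eta_2$, the factors $e^{2a_1\eta_1+2a_2\eta_2}$ in the numerator and denominator of \eqref{form} cancel. The symbol in \eqref{form}, restricted to the quadrant, is therefore $m_{u+u'}$, where
\[
m_v=\chi_0(\eta_1)\chi_0(\eta_2)\,\frac{e^{-\eta\cdot v}}{N(\eta_1,\eta_2)} .
\]
The next two lemmas are proved in Section~\ref{proofs}, the second by means of the first.

\begin{lem}\label{monotone}
Let $r\in\bbR$ and let $h$ be a bounded monotone $C^1$ function on $[r,\infty)$. Then, for $k=1,2$,
\[
\|\chi_r(\eta_k)h(\eta_k)\|_M\le C\sup_{[r,\infty)}|h|,
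\]
with $C$ independent of $r$ and $h$.
\end{lem}

\begin{lem}\label{key}
If $v\in[0,4a_1]\times[0,4a_2]$ and $v\ne0$, then $\|m_v\|_M\le C/(v_1+v_2)$.
\end{lem}

Put $\ell(y)=u_1+u_2$. By Lemma~\ref{key}, the contribution of the quadrant to \eqref{form} has modulus at most
\[
C\int_\Gamma\int_\Gamma\frac{\|f(\cdot,y')\|_{L^p(G)}\,\|g(\cdot,y)\|_{L^{p'}(G)}}{\ell(y')+\ell(y)}\,d\mu(y')\,d\mu(y).
\]
The vertex $u=0$ and the opposite vertex cut $\Gamma$ into two arcs. On each of them, $\ell$ is the arc length measured from $u=0$. Since $\mu$ is comparable to arc length, Hilbert's inequality bounds the last expression by $C\|f\|_p\|g\|_{p'}$. The theorem follows by duality.
\end{proof}

\section{Proofs of Theorem \ref{main} and Lemmas \ref{monotone}--\ref{key}}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Each face is $G\times I$, where $I$ is a side of $R$. Its Sobolev norms of integer order are computed with $\p_x$, $\p_\theta$ and the derivative along $I$.

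Let $n\ge0$ be an integer and $f\in W^{n,p}\cap L^2$. Suppose first that $\widehat f(\lambda,y)=0$ for $\lambda$ outside a bounded set. The function $c$ of Corollary~\ref{formula} then has bounded support. So $F_c$ is holomorphic on $\bbC\times(\bbC\setminus\{0\})$, and $Pf$ is its restriction to $bD'_\beta$. A derivative $\p^\alpha$ in $(x,\theta,y_1,y_2)$ multiplies $e_\lambda$ by a polynomial $q_\alpha(\xi,j)$ of degree $|\alpha|$. Hence, for $|\alpha|\le n$,
\[
\p^\alpha F_c=P\big(q_\alpha(-i\p_x,-i\p_\theta)f\big)\qquad\text{on }bD'_\beta .
\]
The argument of $P$ lies in $L^2\cap L^p$, so Theorem~\ref{Lpthm} gives $\|Pf\|_{W^{n,p}}\le C\|f\|_{W^{n,p}}$.

For general $f\in W^{n,p}\cap L^2$, convolve in $x$ and $\theta$ with the Fej\'er kernels of $\bbR$ and $\bbT$. This gives functions $f_i$ of the kind just treated, converging to $f$ in both $W^{n,p}$ and $L^2$. Then $(Pf_i)$ is a Cauchy sequence in $W^{n,p}$ and converges to $Pf$ in $L^2$, so the estimate holds for $f$.

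Compactly supported functions that are smooth on each closed face are dense in every $W^{s,p}$. Thus the extension of $P$ to $L^p$ is bounded on $W^{n,p}$ for every $n$. Interpolation between $L^p$ and $W^{n,p}$, with $n>s$, proves the theorem.

Finally, consider the space $W^{1,p}$ of the Lipschitz manifold $bD'_\beta$. It is the closed subspace of the facewise space $W^{1,p}$ on which the traces from adjacent faces agree. Each $Pf_i$ is the restriction of a smooth function, so it lies in this subspace, and so does $Pf$. Interpolation with $L^p$ gives the theorem for the Lipschitz scale $0\le s\le1$ as well.
\qed

\subsection{Proof of Lemma \ref{monotone}}
Riesz's theorem in the variable $x$, together with a modulation and a reflection, gives $\|\chi_\rho(\pm\lambda_1)\|_M\le C$ uniformly in $\rho\in\bbR$. The shear $U\phi(x,\theta)=\phi(x,\theta-x/2)$ is an isometry of $L^p(G)$, and in the variables $(\xi,j)$ it satisfies
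\[
\widehat{U\phi}(\xi,j)=\widehat\phi(\xi+j/2,j).
\]
So $U$ conjugates the multiplier $\chi_\rho(\pm\lambda_2)$ into $\chi_\rho(\pm\lambda_1)$. Therefore $\|\chi_\rho(\eta_k)\|_M\le C$ for $k=1,2$ and all $\rho$. Now
\[
\chi_r(\eta_k)h(\eta_k)=h(r)\chi_r(\eta_k)+\int_r^\infty\chi_\rho(\eta_k)\,h'(\rho)\,d\rho ,
\]
and $\int_r^\infty|h'|\le2\sup|h|$ by monotonicity.
\qed

\subsection{Proof of Lemma \ref{key}}
We use only that $\mu$ is comparable to arc length, so the two coordinates play the same role and we may assume $v_1\ge v_2$. For $r,t\ge0$, the side $u_2=0$ alone gives
\begin{equation}\label{lower}
N(r,t)\ge c\int_0^{2a_1}e^{-2ru_1}\,du_1\ge\frac{c'}{1+r}.
\end{equation}
The side $u_1=0$ contributes nothing to $\p_rN$, and the other three sides give
\begin{equation}\label{upper}
\begin{split}
0\le-\p_rN(r,t)&=2\int_\Gamma u_1e^{-2ru_1-2tu_2}\,d\mu\\
&\le C\Big(\int_0^{2a_1}u_1e^{-2ru_1}\,du_1+e^{-4a_1r}\Big)\le\frac{C}{(1+r)^2}.
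\end{split}
\end{equation}
Since $u_1,u_2\ge0$, both $N$ and $-\p_rN$ are nonincreasing in $t$. For fixed $r$, the function
\[
H(r,t):=\p_r\big(1/N(r,t)\big)=\big(-\p_rN(r,t)\big)\cdot N(r,t)^{-2}
\]
is thus a product of two monotone functions of $t$. By \eqref{upper} and \eqref{lower}, they are bounded by $C(1+r)^{-2}$ and $C(1+r)^2$ respectively. Applying Lemma~\ref{monotone} to each of them, and also to $1/N(0,t)$, we get
\[
\sup_{r\ge0}\big\|\chi_0(\eta_2)H(r,\eta_2)\big\|_M\le C,
\qquad
\big\|\chi_0(\eta_2)/N(0,\eta_2)\big\|_M\le C .
\]
The same lemma gives $\|\chi_r(\eta_k)e^{-v_k\eta_k}\|_M\le Ce^{-v_kr}$ for $r\ge0$. By the fundamental theorem of calculus,
\begin{multline*}
m_v=\chi_0(\eta_2)e^{-v_2\eta_2}\bigg[\chi_0(\eta_1)e^{-v_1\eta_1}\cdot\frac{\chi_0(\eta_2)}{N(0,\eta_2)}\\
+\int_0^\infty\chi_r(\eta_1)e^{-v_1\eta_1}\cdot\chi_0(\eta_2)H(r,\eta_2)\,dr\bigg].
\end{multline*}
Taking multiplier norms, and using $v_2\le v_1\le4a_1$, we conclude that
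\[
\|m_v\|_M\le C\Big(1+\int_0^\infty e^{-v_1r}\,dr\Big)=C\Big(1+\frac1{v_1}\Big)\le\frac{C'}{v_1+v_2}.
\]
This proves the lemma.
\qed

\end{document}
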